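\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\Br}{\mathsf{Q}}
\newcommand{\calg}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Power variations determine the domain]{The power variations of a parabolic stochastic PDE determine the shape of its domain}
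\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu=-(-\Delta)^\gamma u+\sigma(u)\dot W$, driven by space-time white noise on a bounded Lipschitz domain $D\subseteq\R^d$. Chong and Dalang computed the power variations of its solution in the Sobolev spaces $H_r$, $r<-d/2$. For additive noise, these variations carry the same information as the Dirichlet spectrum, which does not determine $D$. We prove that for multiplicative noise they do determine $D$. Almost surely, unless $\sigma^2(u)$ is constant, the variations of one sample path over an arbitrarily short time interval determine the pair $(D,\sigma^2(u(t,\cdot)))$ up to congruence, and they contain no other information. This holds in every dimension, for every $\gamma>d/2$ and every Lipschitz $\sigma$ of class $C^4$. Neither $\gamma$ nor $\sigma$ has to be known.
\end{abstract}

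\maketitle

\section{Introduction}

Let $D\subseteq\R^d$ be a bounded connected open set with Lipschitz boundary, and let $u$ solve
\begin{equation}\label{SHE}
\begin{cases}
\partial_t u(t,x)=-(-\Delta)^\gamma u(t,x)+\sigma(u(t,x))\dot W(t,x), & t>0,\ x\in D,\\
u(t,x)=0, & t>0,\ x\in\partial D,\\
u(0,x)=0, & x\in D.
\end{cases}
\end{equation}
Here $\Delta$ is the Dirichlet Laplacian, $\dot W$ is a space-time white noise, and $\gamma>d/2$, which makes the solution function-valued. Chong and Dalang \cite{CD} regarded $t\mapsto u_t:=u(t,\cdot)$ as a curve in the Sobolev space $H_r$. They proved that for $r<-d/2$, the normalized power variations
\begin{equation}\label{Vn}
V^{n,r}_p(u,t):=\Delta_n^{1-p/2}\sum_{i=1}^{[t/\Delta_n]}\|u_{i\Delta_n}-u_{(i-1)\Delta_n}\|_{H_r}^p
\end{equation}
converge to a limit $V^r_p(u,t)$ as the mesh $\Delta_n$ tends to $0$. If $\sigma\equiv1$, then $V^r_2(u,t)=t\sum_k\lambda_k^r$, where the $\lambda_k$ are the eigenvalues of $-\Delta$. They pointed out \cite[Remark~2.7]{CD} that the variations therefore say something about the domain. In this article, we find out exactly what they say.

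For additive noise, one obtains the spectrum and nothing else. This leads to Kac's question whether one can hear the shape of a drum \cite{Kac}, which Gordon, Webb and Wolpert answered in the negative \cite{GWW}. Multiplicative noise removes the obstruction. We illustrate this first with planar domains and an affine coefficient.

\begin{theoremA}
Let $d=2$, $\gamma=2$, $\sigma(z)=1+\beta z$ and $T>0$. For a domain $D$ as above, let
\[
\mathbf V_D:=\bigl(V^r_2(u,t),V^r_4(u,t)\bigr)_{r<-1,\ t\le T}
\]
be the family of quadratic and quartic variations of the solution to \eqref{SHE}.
\begin{enumerate}
\item[(i)] If $\beta=0$, then $\mathbf V_D$ is deterministic, and $\mathbf V_D=\mathbf V_{\wt D}$ if and only if $D$ and $\wt D$ are isospectral.
\item[(ii)] If $\beta\ne0$, then the laws of $\mathbf V_D$ and $\mathbf V_{\wt D}$ are mutually singular unless $D$ and $\wt D$ are congruent.
\end{enumerate}
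\end{theoremA}

So a single realization tells the two drums of \cite{GWW} apart, however small $\beta\neq0$ and $T$ may be. Our main result, Theorem~\ref{main}, covers all dimensions and general coefficients. It also recovers the function $\sigma^2(u_t)$, and it has a converse. No symmetry, convexity, analyticity or genericity is required of $D$. When $D$ has no symmetries and $\sigma$ is positive and strictly monotone, the variations even determine the driving noise (Corollary~\ref{cor}).

The reason is that the variations are now random functions of time, with a roughness of their own. The time derivative of $V^r_{2p}$ is a functional of $u_t$. We show that such functionals have finite quadratic covariations, although $u$ may have an arbitrarily small H\"older exponent (Theorem~\ref{step}). The covariations are again integrals of functionals of $u_t$, so the operation can be repeated. It yields integrals over trees, with the squared kernel of $(-\Delta)^r$ on the edges and functions of $u_t$ at the vertices. These integrals attach a list of numbers to each point of $D$. Because of the noise, different points receive different lists, even if $D$ is a ball. The kernel can then be read off, and with it the geometry.

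Variations of stochastic heat equations in time at a fixed point, or in space at a fixed time, have been studied in \cite{Chong20,Chong19,FKM,LHY,PT}, and realized covariations in Hilbert spaces in \cite{BSV}. In those works the domain is given, and the aim is a limit theorem or the estimation of coefficients. Positive answers to Kac's question concern special domains, such as ellipses of small eccentricity \cite{HZ}. The pointwise Weyl function determines a metric if the spectrum is simple \cite{WWX}. The closest stochastic inverse result that we know is \cite{HLOS}, where a manifold is recovered from one realization of a linear wave equation with a white noise source. There the solution itself is observed on an open set for an infinite time. We know of no earlier result that recovers an arbitrary domain from norms of the solution.

Several ideas are borrowed. That nonlinearity can help in an inverse problem is the theme of \cite{KLU}. That the quadratic variation of an observation reveals the hidden state is familiar from filtering \cite{CKX}. Our lists are an analogue of colour refinement for graphs and graphons \cite{BES,GR}. The small-ball estimate uses the one-step method of \cite{FP}, the time change in Lemma~\ref{psi} resembles the parameter trick of \cite{Ang}, and Lemma~\ref{rigid} is a local relative of Arendt's theorem \cite{Arendt}.

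We write $A\lec B$ for $A\le CB$, where $C$ does not depend on the variables under consideration. The norm and inner product of $L^2(D)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The space $C_0(D)$ consists of the continuous functions on $\overline D$ that vanish on $\partial D$.

\section{Definitions and results}

The dimension $d$ is fixed throughout. We call $(D,\sigma)$ \emph{admissible} if $D\subseteq\R^d$ is bounded, connected and open with Lipschitz boundary, and $\sigma\colon\R\to\R$ is globally Lipschitz and of class $C^4$.

Let $(\phi_k)$ be an orthonormal basis of $L^2(D)$ with $-\Delta\phi_k=\lambda_k\phi_k$, where $0<\lambda_1<\lambda_2\le\cdots$ and $\phi_1>0$. The norm of $H_r$ is given by $\|f\|_{H_r}^2=\sum_k\lambda_k^r\langle f,\phi_k\rangle^2$. Put $A=(-\Delta)^\gamma$ and $P_t=\ee^{-tA}$, and let $g_t$ be the kernel of $P_t$. By \cite[Proposition~2.1]{CD}, there is a unique predictable random field with
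\[
u(t,x)=\int_0^t\!\int_D g_{t-\tau}(x,y)\,\sigma(u(\tau,y))\,W(\dd\tau,\dd y)
\]
whose moments of all orders are bounded on every set $[0,T]\times D$. By Lemma~\ref{paths}, we may take its paths in $\mathcal C_D:=C([0,\infty);C_0(D))$. We write $(\mathcal F_t)$ for the filtration of $W$.

Let $h_\tau$ be the kernel of $\ee^{\tau\Delta}$. For $r<-d/2$, the kernel of $(-\Delta)^r$ is
\begin{equation}\label{Gr}
G_r(x,y)=\sum_k\lambda_k^r\phi_k(x)\phi_k(y)=\frac1{\Gamma(-r)}\int_0^\infty\tau^{-r-1}h_\tau(x,y)\,\dd\tau .
\end{equation}
For $m\in\N$ and a nonnegative $w\in C(\overline D)$, define
\[
T^r_m(w):=\int_{D^m}\prod_{j=1}^m G_r(x_j,x_{j+1})\,w(x_j)\,\dd x_1\cdots\dd x_m,\qquad x_{m+1}:=x_1 .
\]
Corollary~2.6 of \cite{CD} states that for $p\in\N$ and $r<-d/2$, the process $V^{n,r}_{2p}(u,\cdot)$ converges, locally uniformly in time and in every $L^q(\Omega)$, to
\begin{equation}\label{V}
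V^r_{2p}(u,t)=\int_0^t\sum_{\pi\in\mathrm{Sym}_p}2^{p-\#\pi}\prod_{c}T^r_{|c|}\bigl(\sigma^2(u_\tau)\bigr)\,\dd\tau .
\end{equation}
The product runs over the cycles $c$ of the permutation $\pi$, and $\#\pi$ is their number. We use \eqref{V} to define $V^r_{2p}(v,t)$ for any path $v\in\mathcal C_D$. Objects attached to a second admissible pair $(\wt D,\wt\sigma)$ carry a tilde.

\begin{theorem}\label{main}
To every admissible pair $(D,\sigma)$ one can associate a Borel set $\calg(D,\sigma)\subseteq\mathcal C_D$ such that the following statements hold.
\begin{enumerate}
\item[(a)] For every $\gamma>d/2$, the solution to \eqref{SHE} belongs to $\calg(D,\sigma)$ almost surely.
\item[(b)] Let $v\in\calg(D,\sigma)$ and $\wt v\in\calg(\wt D,\wt\sigma)$. Let $I\subseteq(0,\infty)$ and $J\subseteq(-\infty,-d/2)$ be nonempty open intervals, and suppose that $\sigma^2(v)$ is not constant on $I\times D$. Then the following are equivalent.
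\begin{enumerate}
\item[(i)] For all $p\in\N$ and $r\in J$, the functions $V^r_{2p}(v,\cdot)$ and $\wt V^r_{2p}(\wt v,\cdot)$ have the same increments on $I$.
\item[(ii)] For every $t\in I$, there is an isometry $R_t$ of $\R^d$ such that $R_tD=\wt D$ and
\[
\wt\sigma^2(\wt v(t,R_tx))=\sigma^2(v(t,x)),\qquad x\in D.
\]
\end{enumerate}
If $\sigma$ and $\wt\sigma$ are affine, it suffices to require (i) for $p=1,2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{s31}. The hypothesis on $\sigma^2(v)$ cannot be dropped: if $\sigma^2(v)\equiv c$ on $I\times D$, then $T^r_m(c)=c^m\sum_k\lambda_k^{mr}$ depends on $D$ only through its spectrum.

\begin{corollary}\label{cor}
Let $(D,\sigma)$ be admissible, with $\sigma(0)\ne0$ and $\sigma$ not constant on any interval. Fix $T>0$ and $J$ as above, and let $\mathbf V:=(V^r_{2p}(u,t))_{p\in\N,\,r\in J,\,t\le T}$.
\begin{enumerate}
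\item[(i)] Let $\wt{\mathbf V}$ be the corresponding family for any admissible $(\wt D,\wt\sigma)$ and any $\wt\gamma>d/2$. If $\wt D$ is not congruent to $D$, then the laws of $\mathbf V$ and $\wt{\mathbf V}$ are mutually singular.
\item[(ii)] Suppose that $\sigma$ is positive and strictly monotone, and that the identity is the only isometry of $\R^d$ that preserves $D$. Then $\mathbf V$ generates $\mathcal F_T$, up to null sets.
\end{enumerate}
\end{corollary}

The main probabilistic ingredient is a first-order expansion for functionals of $u_t$. Fix
\[
0<\kappa<\min\{\tfrac12,\gamma-\tfrac d2\},\qquad \eta:=\frac{\kappa}{2\gamma}.
\]
A $C^1$ function $\Theta\colon L^2(D)\to\R$ is called \emph{$M$-regular} if, for all $\xi,\zeta\in L^2(D)$,
\begin{gather*}
\|\nabla\Theta(\xi)\|_\infty\le M,\qquad \|\nabla\Theta(\xi)-\nabla\Theta(\zeta)\|\le M\|\xi-\zeta\|,\\
\|\nabla\Theta(\xi)\|_{H_\kappa}\le M(1+\|\xi\|_{H_\kappa}).
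\end{gather*}
For two functionals $\Theta$ and $\Xi$, put
\begin{equation}\label{Q}
\Br(\Theta,\Xi)(\xi):=\int_D\sigma^2(\xi)\,\nabla\Theta(\xi)\,\nabla\Xi(\xi)\,\dd x .
\end{equation}

\begin{theorem}\label{step}
Suppose in addition that $\sigma$, $\sigma'$ and $\sigma''$ are bounded. Let $p\ge2$, $M>0$ and $0<t_0<T$. Uniformly in all $M$-regular $\Theta$, all $t\in[t_0,T]$ and all $0<\eps\le t_0\wedge1$,
\[
\biggl\|\Theta(u_{t+\eps})-\Theta(u_t)-\int_t^{t+\eps}\!\!\int_D\nabla\Theta(u_t)(y)\,\sigma(u(t,y))\,W(\dd\tau,\dd y)\biggr\|_{L^p(\Omega)}\lec\eps^{\frac12+\frac\eta4}.
\]
\end{theorem}

Theorem~\ref{step} is proved in Section~\ref{s33}.

\begin{remark}
Taylor's formula only bounds the second-order term by $\|u_{t+\eps}-u_t\|^2$, which is of order $\eps^{1-d/(2\gamma)}$. For $\gamma\le d$ this is not negligible compared with $\eps^{1/2}$, so Theorem~\ref{step} expresses a cancellation. For reversible equations, a related cancellation is contained in Fukushima's decomposition \cite{FOT}.
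\end{remark}

\begin{remark}
Theorem~\ref{main} is a uniqueness statement. The reconstruction involves repeated limits, and we prove no rate for it. For $r\ge-d/2$, the limits in \cite[Theorem~2.8]{CD} only involve $|D|$ and the process $t\mapsto\int_D\sigma^2(u_t)\,\dd x$. We do not know whether these determine $D$.
\end{remark}

Section~3 contains the proofs. The facts about the Dirichlet Laplacian that they use are collected in the Appendix.

\section{Proofs}

We begin by defining $\calg(D,\sigma)$. Consider the functions of one real variable
\[
\sfs:=\sigma^2,\qquad \sfa:=(\sigma\sfs')^2,\qquad \mathsf b:=\sigma^2\sfs'\sfa' .
\]
Since $\sfs'=2\sigma\sigma'$, the functions $\sfa$ and $\sfs'$ have the same zeros. Given $\xi\in C_0(D)$, we write $s,s',a,b$ for the compositions of $\sfs,\sfs',\sfa,\mathsf b$ with $\xi$, and we put $e_q:=\ee^{\ii qs}$. For integers $r\le-d$, let
\[
K_rf(x):=\int_D G_r(x,y)^2f(y)\,\dd y .
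\]

A \emph{label} is a formula built from the symbols $1,s,a,b$ and $e_q$ ($q\in\Q$) by finitely many sums, products, multiplications by constants in $\Q+\ii\Q$, and applications of the operators $K_r$. There are countably many labels. For each admissible pair, a label $\ell$ defines a map $\xi\mapsto\ell(\xi)\in C(\overline D;\mathbb C)$ and a functional
\[
[\ell](\xi):=\int_D\ell(\xi)\,\dd x .
\]
For instance, $[sK_rs]=T^r_2(s)$. We abbreviate $\Br([\ell_1],[\ell_2])$ to $\Br(\ell_1,\ell_2)$, with \eqref{Q} extended bilinearly to complex functionals.

For fixed $\xi$, the derivative of $\xi\mapsto\ell(\xi)$ is a finite sum of compositions of the $K_r$ and of multiplications by bounded functions. Its transpose $\ell^*$ has the same form, so it is bounded for the supremum norm. The product rule gives
\begin{equation}\label{grad}
\nabla[e_q\ell]=\ii q\,s'e_q\,\ell+\ell^*e_q,\qquad \sup_q\|\ell^*e_q\|_\infty<\infty .
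\end{equation}

For $v\in\mathcal C_D$, let $U_t:=\{x\in D:\sfa(v(t,x))>0\}$. We define $\calg(D,\sigma)$ as the set of paths $v$ with the following two properties.
\begin{enumerate}
\item[(G1)] For all labels $\ell_1,\ell_2$ and all dyadic rationals $0<t_1<t_2$,
\[
\sum_{t\in[t_1,t_2)\cap2^{-n}\mathbb Z}\ \prod_{j=1}^2\bigl([\ell_j](v_{t+2^{-n}})-[\ell_j](v_t)\bigr)\longrightarrow\int_{t_1}^{t_2}\Br(\ell_1,\ell_2)(v_t)\,\dd t .
\]
\item[(G2)] For every rational $t>0$, the functions $K_{-d}(ae_q)$, $q\in\Q$, evaluated at $\xi=v_t$, separate the points of $U_t$.
\end{enumerate}
This set is Borel. That is clear for (G1). The paths that violate (G2) form the projection of an $F_\sigma$ set along the $\sigma$-compact space $D\times D$, which is again an $F_\sigma$ set.

\subsection{Proof of Theorem~\ref{main}, Corollary~\ref{cor} and Theorem A}\label{s31}

\begin{proof}[Proof of Theorem~\ref{main}]
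Part (a) is Lemma~\ref{typical} below. In part (b), the implication (ii)$\Rightarrow$(i) holds because $T^r_m$ is invariant under isometries. So assume (i), and write $s_t=\sigma^2(v_t)$ and $\wt s_t=\wt\sigma^2(\wt v_t)$.

The integrand in \eqref{V} is continuous in time. It equals $2^{p-1}(p-1)!\,T^r_p$ plus a universal polynomial in $T^r_1,\dots,T^r_{p-1}$. By induction, $T^r_m(s_t)=\wt T^r_m(\wt s_t)$ for all $m\in\N$, $r\in J$ and $t\in I$. By Lemma~\ref{residue}, this identity extends analytically to $r<-d/(2m)$, and at the endpoint it yields equality of the $m$th moments of $s_t$ and $\wt s_t$. Thus
\begin{equation}\label{seed}
[s^m](v_t)=[s^m](\wt v_t),\qquad [sK_rs](v_t)=[sK_rs](\wt v_t)
\end{equation}
for all $t\in I$, $m\in\N$ and integers $r\le-d$. Here and below, a formula applied to $\wt v_t$ is interpreted with respect to $(\wt D,\wt\sigma)$.

Call a label $\ell$ \emph{shared} if $t\mapsto[\ell](v_t)-[\ell](\wt v_t)$ is constant on $I$. By (G1) and continuity in $t$,
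\begin{equation}\label{closure}
\ell_1,\ell_2\text{ shared}\quad\Longrightarrow\quad\Br(\ell_1,\ell_2)(v_t)=\Br(\ell_1,\ell_2)(\wt v_t)\quad\text{for all }t\in I .
\end{equation}

Suppose that $\sigma$ and $\wt\sigma$ are affine with slopes $\beta$ and $\wt\beta$, and that (i) is known only for $p=1,2$. The argument above then gives \eqref{seed} with $m\le2$. We have $\sfa=4\beta^2\sfs^2$, so $\Br(s,s^m)=4m\beta^2[s^{m+1}]$. As $\sigma^2(v)$ is not constant, $\beta\neq0$ and $[s^2](v_t)>0$ for some $t\in I$. Hence \eqref{closure} with $m=1$ gives $\wt\beta^2=\beta^2$, and induction gives \eqref{seed} for all $m$. From now on, we use (i) only through \eqref{seed}.

Let $t\in I$ be rational with $U_t\ne\emptyset$. Such a $t$ exists, because $v(I\times D)$ is an interval on which $\sfs$ is not constant. Lemma~\ref{match} provides a homeomorphism $\iota\colon U_t\to\wt U_t$ that preserves the kernels $G_r$ and satisfies $\wt s_t\circ\iota=s_t$. By Lemma~\ref{rigid}, $\iota$ is the restriction of an isometry $R_t$ with $R_tD=\wt D$.

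We claim that $\wt s_t\circ R_t=s_t$ on all of $D$. Otherwise, let $O$ be a connected component of the open set where they differ. Then $O$ does not meet $U_t$, and $R_tO$ does not meet $\wt U_t$. So $\sfs'$ vanishes on the interval $v_t(O)$, and $s_t$ is constant on $O$. The same is true of $\wt s_t\circ R_t$. Their difference is thus a nonzero constant on $O$, which makes $O$ closed in $D$. Hence $O=D$, contradicting $U_t\ne\emptyset$.

In particular, $D$ and $\wt D$ are congruent. If $t\in I$ and $U_t=\emptyset$, then $s_t$ is a constant $c$. From \eqref{seed} and $|D|=|\wt D|$ we get $\int_{\wt D}(\wt s_t-c)^2\,\dd x=0$, so any isometry from $D$ onto $\wt D$ serves as $R_t$. This proves (ii) for all rational $t\in I$. The isometries from $D$ onto $\wt D$ form a compact set and the paths are continuous, so (ii) follows for all $t\in I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} and Theorem A]
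Suppose that $\sigma^2(u)$ is constant on $(0,T)\times D$. Since $u$ vanishes on $\partial D$ and $\sigma$ is not constant on any interval, $u\equiv0$ there. But then the semimartingale $\langle u_t,\phi_1\rangle$ vanishes on $[0,T]$, while its quadratic variation is $\sigma(0)^2T>0$. So this event is null.

By inner regularity, $u$ lies almost surely in a $\sigma$-compact set $\mathcal K\subseteq\calg(D,\sigma)$ of paths $v$ for which $\sigma^2(v)$ is not constant on $(0,T)\times D$. Likewise, $\wt u$ lies almost surely in a $\sigma$-compact set $\wt{\mathcal K}\subseteq\calg(\wt D,\wt\sigma)$. The variations are continuous in $r$, so we may restrict to rational $r\in J$. Then $v\mapsto\mathbf V(v)$ is a continuous map into a countable product of copies of $C[0,T]$.

If the domains are not congruent, Theorem~\ref{main} shows that the $\sigma$-compact sets $\mathbf V(\mathcal K)$ and $\wt{\mathbf V}(\wt{\mathcal K})$ are disjoint. This proves part (i) of the corollary.

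Under the hypotheses of part (ii), Theorem~\ref{main} shows that $\mathbf V(v)$ determines $v|_{[0,T]}$ for $v\in\mathcal K$. The resulting map is continuous on the image of each compact subset of $\mathcal K$, hence Borel. So $u|_{[0,T]}$ is almost surely a measurable function of $\mathbf V$. In turn, $u$ determines the martingales
\[
\langle u_t,\phi_k\rangle+\lambda_k^\gamma\int_0^t\langle u_\tau,\phi_k\rangle\,\dd\tau=\int_0^t\!\int_D\phi_k\,\sigma(u)\,\dd W,
\]
and therefore also $W$, because $\sigma>0$.

The proof of part (i), with $p=1,2$ only, gives Theorem A(ii). If $\sigma\equiv1$, then by \eqref{V}, $\mathbf V_D$ determines and is determined by the Dirichlet series $\sum_k\lambda_k^r$. This gives Theorem A(i).
\end{proof}

\subsection{Lemmas used in the proof of Theorem~\ref{main}(b), and their proofs}

In the first two lemmas, $v$ and $\wt v$ are as in Theorem~\ref{main}(b) and satisfy \eqref{seed}. We call a label $\ell$ \emph{audible} if $e_q\ell$ is shared for every $q\in\Q$. Audible labels are stable under linear combinations and under multiplication by $e_q$.

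\begin{lemma}\label{rules}
Let $\ell,\ell_1,\ell_2$ be audible labels, $q\in\Q$, and $r\le-d$ an integer.
\begin{enumerate}
\item[(i)] The label $1$ is audible.
\item[(ii)] The label $a\ell_1\ell_2$ is audible, and $[a\ell_1\ell_2](v_t)=[a\ell_1\ell_2](\wt v_t)$ for $t\in I$. In particular, $a\ell$ is audible.
\item[(iii)] The label $a^3K_r(ae_q)$ is audible.
\item[(iv)] The label $a^3K_r(a^2\ell)$ is audible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{seed} and the expansion $[e_q]=|D|+\sum_{m\ge1}(\ii q)^m[s^m]/m!$.

For (ii), recall that $\sigma^2(\xi)(s')^2=a$. By \eqref{grad}, as the integer $N$ tends to infinity,
\[
N^{-2}\,\Br(e_{q+N}\ell_1,\,e_{-N}\ell_2)\longrightarrow[e_q\,a\ell_1\ell_2].
\]
By \eqref{closure}, the left-hand side has the same value at $v_t$ and at $\wt v_t$. So does the limit.

For (iii), suppose that $\ell_0$ is shared and that $\sigma^2(\xi)s'\,\nabla[\ell_0]$ is given, for both admissible pairs, by one and the same label $\ell_0^\sharp$. Then $\Br(\ell_0,e_{q'})=\ii q'[e_{q'}\ell_0^\sharp]$. By \eqref{closure}, $e_{q'}\ell_0^\sharp$ is shared for $q'\ne0$, and also for $q'=0$ by continuity in $q'$. So $\ell_0^\sharp$ is audible. We apply this three times, using the symmetry of $K_r$:
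\begin{align*}
(sK_rs)^\sharp&=2aK_rs,\qquad\qquad a^\sharp=b,\\
(e_q\,aK_rs)^\sharp&=e_q(\ii qa^2+b)K_rs+aK_r(ae_q)=:\ell_3 .
\end{align*}
The label $sK_rs$ is shared by \eqref{seed}, the label $a$ by (i) and (ii), and the label $e_qaK_rs$ by the first of the three identities. Hence $aK_rs$, $b$ and $\ell_3$ are audible. Now (ii) shows that each term on the right-hand side of
\[
a^3K_r(ae_q)=a^2\ell_3-\ii q\,e_q\,a^3(aK_rs)-e_q\,a\,b\,(aK_rs)
\]
is audible.

For (iv), note that $e_qa^3K_r(ae_N)$ is shared by (iii). The gradient of the associated functional is $\ii Ns'ae_NK_r(a^3e_q)$ plus terms that are bounded uniformly in $N$. Together with \eqref{grad}, this gives
\[
N^{-2}\,\Br\bigl(e_qa^3K_r(ae_N),\,e_{-N}\ell\bigr)\longrightarrow[a^2\ell\,K_r(a^3e_q)]=[e_q\,a^3K_r(a^2\ell)].
\]
We conclude by \eqref{closure}.
\end{proof}

\begin{lemma}\label{match}
Let $t\in I$ be rational with $U_t\ne\emptyset$. There is a homeomorphism $\iota\colon U_t\to\wt U_t$ such that $\wt s_t\circ\iota=s_t$ and
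\begin{equation}\label{kernels}
\wt G_r(\iota x,\iota y)=G_r(x,y)\qquad\text{for all integers }r\le-d
\end{equation}
and all $x,y\in U_t$.
\end{lemma}

\begin{proof}
We evaluate all labels at $v_t$, or at $\wt v_t$, and drop the index $t$. Consider the continuous map
\[
\Lambda:=\bigl(ae_q,\ a^4K_{-d}(ae_q)\bigr)_{q\in\Q}
\]
from $\overline D$ into a countable product of copies of $\mathbb C$, and its counterpart $\wt\Lambda$. Both images are compact. On them, complex conjugation exchanges the coordinates with indices $q$ and $-q$. By the Stone--Weierstrass theorem, polynomials in the coordinates are dense in the continuous functions on the union of the two images.

Let $\chi$ be the coordinate for which $\chi(\Lambda)=a^4K_{-d}a$. By Lemma~\ref{A1}(iii), $\chi(\Lambda)$ is positive on $U$ and zero on $\overline D\setminus U$. By (G2), $\Lambda$ is injective on $U$. It is also proper as a map from $U$ into $\{\chi>0\}$. So it is a homeomorphism from $U$ onto the relatively closed set $\Lambda(U)\subseteq\{\chi>0\}$. The same holds for $\wt\Lambda$.

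By Lemma~\ref{rules}, each coordinate of $\Lambda$ has the form $a\ell$ with $\ell$ audible. Labels of this form are audible and stable under products, since $a\ell_1\cdot a\ell_2=a(a\ell_1\ell_2)$. So Lemma~\ref{rules}(ii) gives
\[
\int_D(\chi\Pi)(\Lambda)\,\dd x=\int_{\wt D}(\chi\Pi)(\wt\Lambda)\,\dd x
\]
for every monomial $\Pi$ in the coordinates. It follows that the images of Lebesgue measure on $U$ and on $\wt U$, under $\Lambda$ and $\wt\Lambda$ respectively, are the same measure on $\{\chi>0\}$. Comparing supports, we find $\Lambda(U)=\wt\Lambda(\wt U)$. Thus $\iota:=\wt\Lambda^{-1}\circ\Lambda$ is a measure-preserving homeomorphism from $U$ onto $\wt U$. The coordinates $ae_q$ show that it preserves $a$ and $s$.

Next, let $\Pi_1,\Pi_2$ be monomials, and put $\ell_j=(\chi\Pi_j)(\Lambda)$. By Lemma~\ref{rules}(ii) and (iv), the number $[a\,\ell_1\,a^3K_r(a^2\ell_2)]$ is the same for both paths. After a change of variables by $\iota$, this reads
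\[
\int_U\!\int_U(a^4\ell_1)(x)\,(a^2\ell_2)(y)\,\bigl\{G_r(x,y)^2-\wt G_r(\iota x,\iota y)^2\bigr\}\,\dd x\,\dd y=0 .
\]
By density of the polynomials and injectivity of $\Lambda$, the expression in braces vanishes almost everywhere. It is continuous and the kernels are positive, so \eqref{kernels} follows.
\end{proof}

\begin{lemma}\label{rigid}
Let $U\subseteq D$ be nonempty and open, and let $\iota\colon U\to\wt D$ be a continuous map that satisfies \eqref{kernels} on $U\times U$. Then $\iota$ is the restriction of an isometry $R$ of $\R^d$ with $RD=\wt D$.
\end{lemma}

\begin{proof}
Put $E_\lambda(x,y):=\sum_{k:\lambda_k=\lambda}\phi_k(x)\phi_k(y)$, which is zero if $\lambda$ is not an eigenvalue. The series $G_r=\sum_\lambda\lambda^rE_\lambda$ converges absolutely. Letting $r\to-\infty$ in \eqref{kernels} identifies its terms one after another:
\begin{equation}\label{proj}
\wt E_\lambda(\iota x,\iota y)=E_\lambda(x,y),\qquad \lambda>0,\quad x,y\in U .
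\end{equation}
In particular, $\wt\phi_1\circ\iota=\phi_1$ and $\wt h_\tau(\iota x,\iota y)=h_\tau(x,y)$. Choose a ball $B\subseteq U$ such that $\iota B$ lies in a ball contained in $\wt D$. By Lemma~\ref{A1}(iv), $|\iota x-\iota y|=|x-y|$ for $x,y\in B$. So $\iota$ agrees on $B$ with an isometry $R$ of $\R^d$.

Let $O$ be the component of $D\cap R^{-1}\wt D$ that contains $B$. By analyticity, $\phi_1=\wt\phi_1\circ R$ on $O$, hence on $\overline O$. A point of $\partial O$ lies on $\partial D$ or on $R^{-1}\partial\wt D$, so one of these two functions vanishes there. Then both vanish, and the point belongs neither to $D$ nor to $R^{-1}\wt D$. By connectedness, $D=O=R^{-1}\wt D$.

Finally, let $x\in U$. By \eqref{proj} and the fact that $RD=\wt D$, the analytic functions $\wt E_\lambda(\iota x,\cdot)$ and $\wt E_\lambda(Rx,\cdot)$ agree on $RB$, hence on $\wt D$. So $\wt\phi_k(\iota x)=\wt\phi_k(Rx)$ for all $k$, and $\iota x=Rx$ by Lemma~\ref{A1}(iii).
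\end{proof}

\subsection{Proof of Theorem~\ref{step}}\label{s33}

For $\xi\in C_0(D)$, let $u^\xi$ be the solution with initial value $\xi$. For $k\in L^2(D)$, let $Y=Y^{\xi,k}$ solve the linearized equation
\begin{equation}\label{lin}
Y_t(x)=P_tk(x)+\int_0^t\!\int_Dg_{t-\tau}(x,y)\,\sigma'(u^\xi_\tau(y))\,Y_\tau(y)\,W(\dd\tau,\dd y).
\end{equation}
We will see in \eqref{Ybound} that $\E\|Y_t\|^2\lec\|k\|^2$. So we can define $\psi_t(\xi)\in L^2(D)$ by
\[
\langle\psi_t(\xi),k\rangle:=\E\,\langle\nabla\Theta(u^\xi_t),Y^{\xi,k}_t\rangle .
\]

\begin{proof}[Proof of Theorem~\ref{step}]
The solution is Malliavin differentiable. Its derivative at time $\tau$, in the spatial direction $k$, solves the linearized equation started at time $\tau$ from $\sigma(u_\tau)k$. (This is the Picard iteration argument of \cite[Section~2.4]{Nualart}, for which the bound \eqref{L2} with $j=0$ suffices.) The chain rule, the Markov property and the Clark--Ocone formula therefore give
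\[
\Theta(u_t)=\E\,\Theta(u_t)+\int_0^t\!\int_D\psi_{t-\tau}(u_\tau)\,\sigma(u_\tau)\,\dd W .
\]
Hence the random variable to be estimated equals $I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\E\,\Theta(u_{t+\eps})-\E\,\Theta(u_t),\\
I_2&:=\int_0^t\!\int_D\bigl(\psi_{t+\eps-\tau}(u_\tau)-\psi_{t-\tau}(u_\tau)\bigr)\sigma(u_\tau)\,\dd W,\\
I_3&:=\int_t^{t+\eps}\!\!\int_D\bigl(\psi_{t+\eps-\tau}(u_\tau)\sigma(u_\tau)-\nabla\Theta(u_t)\sigma(u_t)\bigr)\,\dd W .
\end{align*}
Lemma~\ref{psi}(ii) below, with $\theta=1+\eps/t$, gives $|I_1|\lec\eps$.

For the other two terms, we use the Burkholder--Davis--Gundy and Minkowski inequalities, together with the moment bounds of Lemma~\ref{paths}. Put $\rho=t-\tau$. By Lemma~\ref{psi}, the $L^p(\Omega;L^2(D))$-norm of the integrand of $I_2$ is $\lec(\rho+\eps)^\eta$ for all $\rho$, and $\lec\eps/\rho$ for $\rho\ge\eps$. Splitting the time integral at $\rho_0=\eps^{1/(1+\eta)}\geq\eps$, we obtain
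\[
\|I_2\|_{L^p(\Omega)}^2\lec\rho_0^{1+2\eta}+\eps^2/\rho_0\lec\eps^{1+\eta/(1+\eta)}\le\eps^{1+\eta/2}.
\]
By Lemma~\ref{psi}(i), the regularity of $\Theta$ and Lemma~\ref{paths}, the same norm of the integrand of $I_3$ is $\lec\eps^\eta$. So $\|I_3\|_{L^p(\Omega)}\lec\eps^{1/2+\eta}$.
\end{proof}

\subsection{Lemmas used in the proofs of Theorem~\ref{step} and Theorem~\ref{main}(a), and their proofs}

The cancellation in Theorem~\ref{step} comes from part (ii) of the next lemma. Its proof compares two different times by changing the coefficients of the equation while keeping the noise fixed.

\begin{lemma}\label{psi}
Under the hypotheses of Theorem~\ref{step}, the following bounds hold uniformly for $t$ in a bounded subset of $(0,\infty)$, $\theta\in[1,2]$ and $\xi\in C_0(D)\cap H_\kappa$:
\begin{enumerate}
\item[(i)] $\|\psi_t(\xi)-\nabla\Theta(\xi)\|\lec t^\eta(1+\|\xi\|_{H_\kappa})$;
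\item[(ii)] $\|\psi_{\theta t}(\xi)-\psi_t(\xi)\|+|\E\,\Theta(u^\xi_{\theta t})-\E\,\Theta(u^\xi_t)|\lec(\theta-1)(1+\|\xi\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu:=d/(2\gamma)<1$ and $g^\theta_t:=\sqrt\theta\,g_{\theta t}$. Let $(u^\theta,Y^\theta)$ solve the integral equations for $(u^\xi,Y^{\xi,k})$ with the same noise $W$, but with $P_{\theta t}$ and $g^\theta$ in place of $P_t$ and $g$. By the scaling of white noise in time,
\begin{equation}\label{law}
(u^\theta_t,Y^\theta_t)\ \text{ has the same law as }\ (u^\xi_{\theta t},Y^{\xi,k}_{\theta t}).
\end{equation}
We have $|\sqrt\theta\ee^{-\theta z}-\ee^{-z}|\lec(\theta-1)(1+z)\ee^{-z}$ for $z\ge0$. So Lemma~\ref{A1}(i) gives
\begin{equation}\label{gtheta}
\sup_x\|g^\theta_t(x,\cdot)\|^2\lec t^{-\nu},\qquad\sup_x\|g^\theta_t(x,\cdot)-g_t(x,\cdot)\|^2\lec(\theta-1)^2t^{-\nu}.
\end{equation}
Moreover, $P_{\theta t}-P_t=-\int_t^{\theta t}AP_\tau\,\dd\tau$ has norm $\lec\theta-1$ on $L^2(D)$, and also on $L^\infty(D)$ by Lemma~\ref{A1}(ii).

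For a random field $Z$ on $D$, write $|Z|_p^2:=\int_D\|Z(x)\|^2_{L^p(\Omega)}\,\dd x$. If $f_t(x,y)$ is a symmetric kernel with $\sup_x\|f_t(x,\cdot)\|^2\le ct^{-\nu}$, then the Burkholder--Davis--Gundy and Minkowski inequalities give, for predictable $Z$ and $p\ge2$,
\begin{equation}\label{conv}
\biggl|\int_0^t\!\int_Df_{t-\tau}(\cdot,y)Z_\tau(y)\,W(\dd\tau,\dd y)\biggr|_p^2\lec c\int_0^t(t-\tau)^{-\nu}|Z_\tau|_p^2\,\dd\tau .
\end{equation}
By Gronwall's lemma for the integrable kernel $t^{-\nu}$, the linearized equation is therefore uniquely solvable, and
\begin{equation}\label{Ybound}
|Y^\theta_t|_2\le|Y^\theta_t|_4\lec\|k\| .
\end{equation}

To prove (i), note that $\E Y_t=P_tk$, so that
\[
\langle\psi_t(\xi)-\nabla\Theta(\xi),k\rangle=\E\,\langle\nabla\Theta(u^\xi_t)-\nabla\Theta(\xi),Y_t\rangle+\langle(P_t-1)\nabla\Theta(\xi),k\rangle .
\]
We have $\|(P_t-1)f\|\le t^\eta\|f\|_{H_\kappa}$. By \eqref{conv}, we also have $|u^\xi_t-P_t\xi|_2\lec t^{(1-\nu)/2}\lec t^\eta$. Now (i) follows from \eqref{Ybound} and the regularity of $\Theta$.

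To prove (ii), put $\delta:=(\theta-1)(1+\|\xi\|_\infty)$ and $m(t):=\sup_x\|u^\theta_t(x)-u^1_t(x)\|^2_{L^4(\Omega)}$. Since $\sigma$ is bounded and Lipschitz, \eqref{gtheta} gives
\[
m(t)\lec\delta^2+\int_0^t(t-\tau)^{-\nu}m(\tau)\,\dd\tau ,
\]
so $m(t)\lec\delta^2$. By the Cauchy--Schwarz inequality in $\Omega$,
\[
\bigl|(\sigma'(u^\theta_\tau)-\sigma'(u^1_\tau))Y^1_\tau\bigr|_2^2\lec m(\tau)\,|Y^1_\tau|_4^2\lec\delta^2\|k\|^2 .
\]
We subtract the equations for $Y^\theta$ and $Y^1$ and use \eqref{gtheta}--\eqref{Ybound} to get
\[
|Y^\theta_t-Y^1_t|_2^2\lec\delta^2\|k\|^2+\int_0^t(t-\tau)^{-\nu}|Y^\theta_\tau-Y^1_\tau|_2^2\,\dd\tau .
\]
Hence $|Y^\theta_t-Y^1_t|_2\lec\delta\|k\|$. By \eqref{law},
\[
|\langle\psi_{\theta t}(\xi)-\psi_t(\xi),k\rangle|\lec|u^\theta_t-u^1_t|_2\,|Y^\theta_t|_2+|Y^\theta_t-Y^1_t|_2\lec\delta\|k\| .
\]
Similarly, $|\E\,\Theta(u^\xi_{\theta t})-\E\,\Theta(u^\xi_t)|\lec|u^\theta_t-u^1_t|_2\lec\delta$.
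\end{proof}

\begin{lemma}\label{typical}
For every admissible $(D,\sigma)$ and every $\gamma>d/2$, the solution $u$ satisfies \textup{(G1)} and \textup{(G2)} almost surely.
\end{lemma}

\begin{proof}
Each condition is a countable family of statements about bounded time intervals, on which $u$ is bounded. If $\sigma$ is modified outside $[-L,L]$, then by pathwise uniqueness the solution does not change until $\|u_t\|_\infty$ reaches $L$. So we may assume that $\sigma$ and its first four derivatives are bounded. Then $\sfs$, $\sfa$, $\mathsf b$ and $\ee^{\ii q\sfs}$ belong to $C^2_b(\R)$.

\emph{Step 1: Regularity.} Since $\kappa<\frac12$ and $D$ is Lipschitz, $H_\kappa$ is the Sobolev--Slobodeckij space \cite[Chapter~3 and Appendix~B]{McLean}. It has the equivalent squared norm
\[
\|f\|^2+\int_D\!\int_D\frac{|f(x)-f(y)|^2}{|x-y|^{d+2\kappa}}\,\dd x\,\dd y .
\]
Let $\mathcal R$ be the set of maps on $L^2(D)$ that satisfy, for some $M$, the three bounds required of $\nabla\Theta$ in the definition of regularity. From the form of the norm, $\mathcal R$ is an algebra. It contains $\xi\mapsto f\circ\xi$ for $f\in C^1_b(\R)$, and the constant maps with values in $H_\kappa\cap L^\infty$. By Lemma~\ref{A1}(iii), the functions $G_r(\cdot,y)^2$ are bounded in $H_\kappa\cap L^\infty$ uniformly in $y$, so $\mathcal R$ is stable under $K_r$.

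For a label $\ell$, the gradient $\nabla[\ell]$ is built from $C^1_b$ functions of $\xi$ by sums, products and the operators $K_r$. Hence the real and imaginary parts of $[\ell]$ are regular.

\emph{Step 2: Property \textup{(G1)}.} Let $\eps=2^{-n}$. By Theorem~\ref{step}, the increment of $[\ell_j](u)$ over $[t,t+\eps]$ equals a stochastic integral $Z_{j,t}$, up to an error of order $\eps^{1/2+\eta/4}$ in $L^2(\Omega)$. Given $\mathcal F_t$, the pair $(Z_{1,t},Z_{2,t})$ is centered Gaussian. The variables
\[
Z_{1,t}Z_{2,t}-\eps\,\Br(\ell_1,\ell_2)(u_t)
\]
are martingale differences of order $\eps$ in $L^2(\Omega)$. So the sum in (G1) differs from the Riemann sum $\sum_t\eps\,\Br(\ell_1,\ell_2)(u_t)$ by $O(\eps^{\eta/4})$ in $L^1(\Omega)$. This bound is summable in $n$, and the Riemann sums converge by continuity. Thus (G1) holds almost surely.

\emph{Step 3: A small-ball estimate.} Fix $t,c,\delta>0$. Let $\Theta_1,\dots,\Theta_m$ be $M$-regular, with $\nabla\Theta_i(\xi)\nabla\Theta_j(\xi)=0$ for all $\xi$ and all $i\ne j$. We claim that for small $\eps$,
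\begin{equation}\label{ball}
\P\bigl(|\Theta_j(u_t)|\le c\eps\ \text{ and }\ \Br(\Theta_j,\Theta_j)(u_{t-\eps})\ge\delta\ \text{ for all }j\bigr)\lec\eps^{m\eta/8},
\end{equation}
with a constant that depends on the functionals only through $M$ and $m$.

Indeed, write $\Theta_j(u_t)=\Theta_j(u_{t-\eps})+Z_j+\rho_j$ as in Theorem~\ref{step}. By Markov's inequality, $\P(|\rho_j|>\eps^{1/2+\eta/8})\lec\eps^{m\eta/8}$. Given $\mathcal F_{t-\eps}$, the $Z_j$ are independent Gaussian variables with variances $\eps\,\Br(\Theta_j,\Theta_j)(u_{t-\eps})$. On the event in \eqref{ball}, these variances are at least $\eps\delta$. If moreover all $|\rho_j|\le\eps^{1/2+\eta/8}$, then each $Z_j$ lies in an $\mathcal F_{t-\eps}$-measurable interval of length $O(\eps^{1/2+\eta/8})$. This proves \eqref{ball}.

Take $m=1$ and $\Theta_1=\langle\cdot,\varphi\rangle$, where $\varphi\not\equiv0$ is smooth, has integral zero, and is supported in a ball $O\subseteq D$ with rational center and radius. Letting $\eps\to0$ and then $\delta\to0$ in \eqref{ball}, we find that almost surely,
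\begin{equation}\label{nonconst}
u_t\text{ is not constant on any ball on which }\sigma(u_t)\ne0 .
\end{equation}

\emph{Step 4: Property \textup{(G2)}.} Fix $t>0$ and an integer $m>32d/\eta$. For $z=(x,x')\in D^2$, put
\[
k_z:=G_{-d}(x,\cdot)^2-G_{-d}(x',\cdot)^2 .
\]
For each compact interval with rational endpoints, fix a smooth function that is positive in its interior and zero elsewhere. Let $f_1,\dots,f_m$ be such functions with disjoint supports, and define
\[
F_j:=\sfa\cdot(f_j\circ\sfs),\qquad\Theta^z_j(\xi):=\int_Dk_z\,F_j(\xi)\,\dd y .
\]
The gradients $k_zF_j'(\xi)$ have disjoint supports. By Step 1, the $\Theta^z_j$ are $M$-regular with $M$ independent of $z$.

Let $D_0\subseteq D$ be compact and $\delta>0$. Consider the event $B$ that some $z\in D_0^2$ satisfies
\begin{equation}\label{bad}
\Theta^z_j(u_t)=0\quad\text{and}\quad\Br(\Theta^z_j,\Theta^z_j)(u_t)>2\delta\qquad\text{for all }j .
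\end{equation}
Choose an $\eps^2$-net of $D_0^2$ with $O(\eps^{-4d})$ points. By Lemma~\ref{A1}(iii), replacing $z$ by a nearest point of the net changes $k_z$ by $O(\eps)$ in the supremum norm. Also $u_{t-\eps}\to u_t$ uniformly. So there is a deterministic $c$ such that on $B$, for all small $\eps$, the event in \eqref{ball} occurs for some point of the net. By Fatou's lemma,
\[
\P(B)\lec\liminf_{\eps\to0}\eps^{m\eta/8-4d}=0 .
\]
We discard the countably many null events obtained from all choices of $f_1,\dots,f_m$, from rational $\delta$, and from an exhaustion of $D$ by compact sets. We also discard the null event on which \eqref{nonconst} fails.

Now suppose that two distinct points $x,x'\in U_t$ are not separated by the functions in (G2), and put $z=(x,x')$. Then $\int_Dk_z\,a\,\ee^{\ii qs}\,\dd y=0$ for all $q\in\Q$. By uniqueness of Fourier transforms, $\int_Dk_z\,a\,f(s)\,\dd y=0$ for every bounded Borel function $f$.

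The function $k_z$ cannot vanish at both $x$ and $x'$. Otherwise $G_{-d}(x,x)=G_{-d}(x,x')=G_{-d}(x',x')$, so $\sum_k\lambda_k^{-d}(\phi_k(x)-\phi_k(x'))^2=0$, contrary to Lemma~\ref{A1}(iii). Hence there is a ball $O\subseteq U_t$ on which $k_z\ne0$. On $O$, the functions $a$, $s'$ and $\sigma(u_t)$ have no zeros. By \eqref{nonconst}, $u_t(O)$ is a nondegenerate interval, and so is $\sfs(u_t(O))$.

Choose $f_1,\dots,f_m$ with disjoint supports in the interior of the latter interval. Each $F_j$ takes both zero and positive values on $u_t(O)$, so $F_j'(u_t)$ does not vanish identically on $O$. Therefore $\Br(\Theta^z_j,\Theta^z_j)(u_t)>0$, whereas $\Theta^z_j(u_t)=0$. This is \eqref{bad} for some $\delta$ and $D_0$, which has been excluded. Taking all rational $t$ proves (G2).
\end{proof}

\appendix
\section{}

\begin{lemma}\label{A1}
Let $D$ be a bounded connected open set with Lipschitz boundary.
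\begin{enumerate}
\item[(i)] Uniformly in $x$, we have $\sum_{\lambda_k\le\lambda}\phi_k(x)^2\lec\lambda^{d/2}$ for $\lambda>0$, and
\begin{equation}\label{L2}
\sum_k(t\lambda_k^\gamma)^{2j}\ee^{-2t\lambda_k^\gamma}\phi_k(x)^2\lec t^{-d/(2\gamma)},\qquad t>0,\quad j=0,1 .
\end{equation}
\item[(ii)] The operators $tAP_t$, $t>0$, are uniformly bounded on $L^\infty(D)$.
\item[(iii)] The $\phi_k$ belong to $C_0(D)$, are real-analytic in $D$, and separate the points of $D$. For $r<-d/2$, the kernel $G_r$ is continuous on $\overline D\times\overline D$, positive on $D\times D$, and zero elsewhere. For $r\le-d$, we have $\sup_y\|G_r(\cdot,y)\|_{H_\kappa}<\infty$. For compact $D_0\subseteq D$,
\[
\sup_y|G_{-d}(x,y)-G_{-d}(x',y)|\lec|x-x'|^{1/2},\qquad x,x'\in D_0 .
\]
\item[(iv)] If the segment from $x$ to $y$ lies in $D$, then $-4\tau\log h_\tau(x,y)\to|x-y|^2$ as $\tau\to0$.
\end{enumerate}
\end{lemma}

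\begin{proof}
We use the representation
\begin{equation}\label{bridge}
h_\tau(x,y)=(4\pi\tau)^{-d/2}\ee^{-|x-y|^2/(4\tau)}\,p_\tau(x,y),
\end{equation}
where $p_\tau(x,y)$ is the probability that a Brownian bridge with generator $\Delta$, going from $x$ to $y$ in time $\tau$, stays in $D$. If the segment lies in $D$, then $p_\tau(x,y)\to1$, which gives (iv). The first bound in (i) follows from $\sum_{\lambda_k\le\lambda}\phi_k(x)^2\le\ee\,h_{1/\lambda}(x,x)$, and \eqref{L2} follows by summing over dyadic ranges of $t\lambda_k^\gamma$.

The Gaussian bound in \eqref{bridge} implies that $\ee^{z\Delta}$ is uniformly bounded on $L^1(D)$ in every sector $|\arg z|\le\vartheta<\pi/2$; see \cite[Theorem~3.4.8]{Davies} or \cite{Ouhabaz}. So $-\Delta$ is sectorial of angle zero on $L^1(D)$. The function $\varphi(z)=z^\gamma\ee^{-z^\gamma}$ is holomorphic in a small sector and decays there at least like a power at $0$ and at $\infty$. The Cauchy integral for $tAP_t=\varphi(-t^{1/\gamma}\Delta)$ therefore gives a uniform bound on $L^1(D)$. Part (ii) follows by duality.

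In (iii), analyticity is interior elliptic regularity. A Lipschitz boundary is regular for the Dirichlet problem, so $\phi_k\in C_0(D)$. By (i), the series in \eqref{Gr} converges uniformly, and the integral in \eqref{Gr} shows positivity. The eigenfunction expansion of a test function converges pointwise, again by (i), so the $\phi_k$ separate points. Next, $\|G_r(\cdot,y)\|_{H_\kappa}^2=\sum_k\lambda_k^{2r+\kappa}\phi_k(y)^2$ is bounded by (i). Finally, \eqref{bridge} and the interior gradient estimate for the heat equation give
\[
|h_\tau(x,y)-h_\tau(x',y)|\lec|x-x'|^{1/2}\,\tau^{-d/2-1/4}\,\ee^{-\lambda_1\tau/2},\qquad x,x'\in D_0 .
\]
It remains to insert this into \eqref{Gr} with $r=-d$.
\end{proof}

\begin{lemma}\label{paths}
The solution to \eqref{SHE} has a version with paths in $\mathcal C_D$. For $p\ge2$ and $t,t'\in[0,T]$,
\[
\E\bigl[\|u_t\|_\infty^p+\|u_t\|_{H_\kappa}^p\bigr]\lec1,\qquad\E\,\|u_t-u_{t'}\|^p\lec|t-t'|^{p\eta}.
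\]
\end{lemma}

\begin{proof}
Let $\alpha\ge0$ and $\rho\in(0,1)$ satisfy $\alpha+\gamma\rho<\gamma-d/2$. The Burkholder--Davis--Gundy inequality, the moment bounds on $\sigma(u)$ and Lemma~\ref{A1}(i) give, uniformly in $x$,
\[
\bigl\|(-\Delta)^{\alpha/2}(u_t-u_{t'})(x)\bigr\|^2_{L^p(\Omega)}\lec\sum_k\lambda_k^{\alpha-\gamma}\min\{1,\lambda_k^\gamma|t-t'|\}\,\phi_k(x)^2\lec|t-t'|^\rho .
\]
The choice $\alpha=0$, $\rho=2\eta$ yields the second claim. Now take $\alpha=\kappa$, a small $\rho$ and a large $p$. By Kolmogorov's theorem, $(-\Delta)^{\kappa/2}u$ has a continuous version in $L^p(D)$, with bounded $p$th moments. The operator $\ee^{\tau\Delta}$ maps $L^p(D)$ into $C_0(D)$ with norm $\lec\tau^{-d/(2p)}\ee^{-c\tau}$ for some $c>0$. So $(-\Delta)^{-\kappa/2}$ is bounded from $L^p(D)$ into $C_0(D)$ if $p>d/\kappa$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{residue}
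Let $w\in C(\overline D)$ be nonnegative and $m\in\N$. The function $r\mapsto T^r_m(w)$ extends analytically to $r<-d/(2m)$, and
\[
\lim_{r\uparrow-d/(2m)}\Bigl(-mr-\frac d2\Bigr)T^r_m(w)=\frac1{(4\pi)^{d/2}\,\Gamma(d/2)}\int_Dw^m\,\dd x .
\]
\end{lemma}

\begin{proof}
Put $z=-r$ and $|\tau|=\tau_1+\dots+\tau_m$. By \eqref{Gr},
\[
T^r_m(w)=\Gamma(z)^{-m}\int_{(0,\infty)^m}\prod_{j=1}^m\tau_j^{z-1}\,H(\tau)\,\dd\tau,\qquad H(\tau):=\int_{D^m}\prod_{j=1}^mh_{\tau_j}(x_j,x_{j+1})\,w(x_j)\,\dd x .
\]
By the semigroup property,
\[
0\le H(\tau)\le\|w\|_\infty^m\sum_k\ee^{-|\tau|\lambda_k}\lec|\tau|^{-d/2}\ee^{-\lambda_1|\tau|/2}.
\]
For nonnegative $F$ and real $z>0$, Dirichlet's formula states that
\[
\Gamma(z)^{-m}\int_{(0,\infty)^m}\prod_{j=1}^m\tau_j^{z-1}F(|\tau|)\,\dd\tau=\frac1{\Gamma(mz)}\int_0^\infty t^{mz-1}F(t)\,\dd t .
\]
So the integral for $T^r_m(w)$ converges absolutely, and is holomorphic, for $\operatorname{Re}z>d/(2m)$.

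Let $X$ be a Brownian bridge from $0$ to $0$ of duration $|\tau|$. By \eqref{bridge} and the Markov property,
\[
(4\pi|\tau|)^{d/2}H(\tau)=\int_D\E\biggl[\prod_{j=1}^mw\bigl(x+X_{\tau_1+\dots+\tau_{j-1}}\bigr);\ x+X\text{ stays in }D\biggr]\,\dd x .
\]
By dominated convergence, this tends to $\int_Dw^m\,\dd x$ as $|\tau|\to0$. Using Dirichlet's formula once more and letting $mz\downarrow d/2$ gives the stated limit.
\end{proof}

\end{document}
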